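# Generic sorted coorbits separate orbits: a maximal-rank proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group act orthogonally on $\mathbb R^d$, with fixed space of dimension $d_G$. Balan and Tsoukanis proved that one entry from each of $2d-d_G$ generic sorted coorbits determines an orbit. Their proof is a semialgebraic dimension count. We prove the theorem by replacing one row of a matrix of maximal rank. The same rank condition and one differentiation give their general theorem on several entries per coorbit. We also give a short proof of their theorem on low-dimensional data. No structure theory of semialgebraic sets is used.

## 1. The theorems

Let a group $G$ of finite order $N$ act orthogonally on $V=\mathbb R^d$. Let $d_G$ be the dimension of the space of vectors fixed by $G$. Call a pair $(x,y)\in V^2$ *inequivalent* if $x$ and $y$ lie in different orbits. Write $[n]=\{1,\dots,n\}$.

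For a *window* $w\in V$, let $\Phi_{w,j}(x)$ be the $j$-th largest of the $N$ numbers $\langle w,gx\rangle$, $g\in G$. (These are the numbers $\langle gw,x\rangle$ in another order.) For $\mathbf w=(w_1,\dots,w_p)\in V^p$ and $S\subset[N]\times[p]$, put
$$
\Phi_{\mathbf w,S}(x)=\big(\Phi_{w_i,j}(x)\big)_{(j,i)\in S},\qquad S_i=\{j:(j,i)\in S\}.
$$
This map is $G$-invariant. It *separates orbits on* $M\subset V$ if $\Phi_{\mathbf w,S}(x)\ne\Phi_{\mathbf w,S}(y)$ for every inequivalent pair in $M^2$. We omit "on $M$" when $M=V$. A property holds for *generic* $\mathbf w$ if it holds outside the zero set of a nonzero polynomial.

As in [1] and [2, Definition 2.8.1], the dimension of $X\subset\mathbb R^m$ is the Krull dimension of the ring of polynomial functions on $X$, and $\dim\emptyset=-1$. Let $H_n$ be the set of $n$-tuples of distinct elements of $G$. For $g,h\in H_n$ define
$$
\Gamma^q_{g,h}=\big\{(x,y)\in V^2:\ \dim\operatorname{span}\{g_jx-h_jy:j\in[n]\}=q\big\},
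$$
and put $\rho_n(q)=\max_{g,h\in H_n}\dim\Gamma^q_{g,h}$.

The main results of Balan and Tsoukanis are the following.

**Theorem A** [1, Theorem 2.4]. *Let $p\ge 2d-d_G$. For generic $\mathbf w\in V^p$, the map $\Phi_{\mathbf w,S}$ separates orbits for every $S$ with all $S_i$ nonempty.*

**Theorem B** [1, Theorem 2.6]. *Let $(n_1,\dots,n_p)\in[N]^p$ satisfy*
$$
\min_{i\in[p]}\rho_{n_i}(q_i)-(q_1+\dots+q_p)\le d_G
\quad\text{for all }q_1\in[n_1],\dots,q_p\in[n_p]. \tag{1}
$$
*For generic $\mathbf w\in V^p$, the map $\Phi_{\mathbf w,S}$ separates orbits for every $S$ with $|S_i|\ge n_i$ for all $i$. When all $n_i=n$, the conclusion holds if*
$$
p>\max_{q\in[n]}\frac{\rho_n(q)-d_G-1}{q}. \tag{2}
$$

**Theorem C** [1, Theorem 2.5]. *Let $M\subset V$ be a $G$-invariant semialgebraic set of dimension $k$, and let $p\ge2k+1$. For generic $\mathbf w\in V^p$, the map $\Phi_{\mathbf w,S}$ separates orbits on $M$ for every $S$ with all $S_i$ nonempty.*

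## 2. Previous work and what is new

The known proofs use the lift-and-project method of Balan, Casazza and Edidin [3]. One forms the set of triples $(\mathbf w,x,y)$ for which $\mathbf w$ fails to separate $x$ from $y$, bounds its dimension fibre by fibre, and projects to $\mathbf w$.

Dym and Gortler [4] turned this method into a general theorem on $2k+1$ semialgebraic invariants. Cahill, Iverson, Mixon and Packer [5, Theorem 12 and Corollary 13] showed that $2d$ generic windows suffice for max filters, the case $S_i=\{1\}$. Mixon and Qaddura [6] extended that bound to groups with closed orbits. The proofs in [1] carry out the count with semialgebraic vector bundles.

The shortest version of the method that I know is the one in [5]. It rests on the Tarski–Seidenberg theorem and on semialgebraic dimension theory, in particular the fibre-dimension inequality.

This paper contributes the following.

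1. **Theorem A is proved by linear algebra alone.** Section 3 is self-contained and uses no notion of dimension other than that of a vector space.
2. **Theorem B is proved from the same rank condition.** We never estimate the dimension of the set of bad windows. Instead we bound $\dim\Gamma^q_{g,h}$ from below, which takes one Jacobian.
3. **The generic set in Theorems A and B is explicit.** It is the set where finitely many given matrices have maximal rank.

For Theorem C we keep the usual parameter count, but one polynomial formula replaces the semialgebraic machinery. Section 6 gives two by-products: a bound for integer windows, and an example in which Theorem A is sharp.

Two ingredients have precedents. The reduction to finitely many linear systems is standard; see [1], and see [7, 8] for rank tests and polynomial certificates in the case of permutations. Perturbing a matrix of maximal rank within a linear space of matrices is a classical device, used for example by Flanders [9].

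## 3. Regular windows and the proof of Theorem A

A *pattern* of type $(n_1,\dots,n_p)\in[N]^p$ is a choice of $g^i,h^i\in H_{n_i}$ for each $i\in[p]$. Given a pattern and $z=(x,y)\in V^2$, put
$$
a_{ij}(z)=g^i_jx-h^i_jy,
\qquad
A(\mathbf w)z=\big(\langle w_i,a_{ij}(z)\rangle\big)_{i\in[p],\,j\in[n_i]}.
$$
Thus $A(\mathbf w)$ is a matrix with $2d$ columns whose entries are linear in $\mathbf w$. We use three observations.

**(i)** *If $|S_i|\ge n_i$ for all $i$ and $\Phi_{\mathbf w,S}(x)=\Phi_{\mathbf w,S}(y)$, then $(x,y)\in\ker A(\mathbf w)$ for some pattern of type $(n_1,\dots,n_p)$.*

Indeed, list $G$ once so as to sort the numbers $\langle w_i,gx\rangle$, and once so as to sort the numbers $\langle w_i,hy\rangle$. Read off $g^i$ and $h^i$ at the same $n_i$ positions of $S_i$.

**(ii)** *If $z$ is inequivalent, then every $a_{ij}(z)$ is nonzero.*

**(iii)** *If $\ker A(\mathbf w)$ contains an inequivalent pair, then $\dim\ker A(\mathbf w)\ge d_G+1$.*

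Indeed, the kernel also contains the $d_G$-dimensional space of pairs $(u,u)$ with $u$ fixed by $G$, and none of these pairs is inequivalent.

**Definition.** The tuple $\mathbf w$ is *regular* if, for every pattern,
$$
\operatorname{rank}A(\mathbf w)=\max_{\mathbf v\in V^p}\operatorname{rank}A(\mathbf v).
$$

A generic $\mathbf w$ is regular. For each of the finitely many patterns, choose a largest minor of $A(\cdot)$ that is not identically zero. The product of these minors is a nonzero polynomial, and $\mathbf w$ is regular wherever it does not vanish.

We prove the conclusions of Theorems A and B for **every regular $\mathbf w$**.

**Proof of Theorem A.** Suppose that $\mathbf w$ is regular and separation fails. By (i), some pattern of type $(1,\dots,1)$ has an inequivalent pair $z\in\ker A(\mathbf w)$. The matrix $A(\mathbf w)$ has $p$ rows. All of them vanish at $z$, and row $i$ depends only on $w_i$.

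Suppose row $i$ lies in the span of the others. Replace $w_i$ by $a_{i1}(z)$. The new row takes the value $\|a_{i1}(z)\|^2\neq0$ at $z$, so it is not in the span of the others. The rank has increased, contradicting regularity.

Hence the rows are independent, and (iii) gives
$$
p=\operatorname{rank}A(\mathbf w)\le 2d-d_G-1,
$$
contrary to the hypothesis. ∎

## 4. Proof of Theorem B

The hypotheses of Theorems B and C mention dimension, so we need to unpack its definition. The Krull dimension of a nonzero finitely generated algebra over a field is the largest number of algebraically independent elements, and these can be chosen from any generating set [10, Theorem 5.9 and Proposition 5.10]. For nonempty $X\subset\mathbb R^m$ this says:

> **(D)** $\dim X$ is the largest number of polynomial functions that are algebraically independent on $X$. This number is attained by coordinate functions.

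In particular, *if a smooth map from an open set of a Euclidean space into $X$ has derivative of rank $s$ at some point, then $\dim X\ge s$.* Indeed, some $s$ of its coordinates have independent gradients there. By the inverse function theorem their values cover a nonempty open subset of $\mathbb R^s$, so they satisfy no polynomial relation.

**Proof of Theorem B.** Assume (1). Fix a pattern of type $(n_1,\dots,n_p)$, and let $\Omega\subset V^p$ be the set where $A(\cdot)$ has maximal rank. By (i), it suffices to show that $\ker A(\mathbf w)$ contains no inequivalent pair when $\mathbf w\in\Omega$.

Suppose otherwise. Write $q_i(z)=\dim\operatorname{span}\{a_{ij}(z):j\in[n_i]\}$. Among all $\mathbf w\in\Omega$ and inequivalent $z\in\ker A(\mathbf w)$, choose $(\mathbf w,z)$ to maximize $\sum_i q_i(z)$. Put $q_i=q_i(z)$ and $K=\ker A(\mathbf w)$. By (ii), $q_i\in[n_i]$.

*Step 1: move $z$ with the windows.* Choose rows that form a basis of the row space of $A(\mathbf w)$, and let $R=R(\mathbf v)$ consist of the same rows of $A(\mathbf v)$. For $\mathbf v$ near $\mathbf w$ they remain independent. Since the rank cannot increase, $\mathbf v\in\Omega$ and $\ker A(\mathbf v)=\ker R$. So the orthogonal projection of $u\in V^2$ onto $\ker A(\mathbf v)$ is the smooth function
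$$
F(\mathbf v,u)=u-R^{\mathsf T}(RR^{\mathsf T})^{-1}Ru,
\qquad\text{with } F(\mathbf w,z)=z .
$$
Every $z'$ near $z$ is inequivalent and has $q_i(z')\ge q_i$ for all $i$, because both conditions are open. When $z'=F(\mathbf v,u)$, our maximal choice forces equality for all $i$. Thus $F$ maps a neighbourhood of $(\mathbf w,z)$ into each of the sets $\Gamma^{q_i}_{g^i,h^i}$.

*Step 2: differentiate.* Let $T$ be the image of the derivative of $F$ at $(\mathbf w,z)$. It contains $K$, because $F(\mathbf w,\cdot)$ is the projection onto $K$. For any $\mathbf b\in V^p$, differentiating the identity $A(\mathbf w+t\mathbf b)F(\mathbf w+t\mathbf b,z)=0$ gives
$$
A(\mathbf w)\,\frac{d}{dt}\Big|_{t=0}F(\mathbf w+t\mathbf b,z)=-A(\mathbf b)z .
$$
Hence $A(\mathbf w)T$ contains the image of the linear map $\mathbf b\mapsto A(\mathbf b)z$. This map is block diagonal, and its $i$-th block has rows $a_{ij}(z)$, so its rank is $\sum_i q_i$. By rank–nullity and (iii),
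$$
\dim T=\dim K+\dim A(\mathbf w)T\ \ge\ d_G+1+q_1+\dots+q_p .
$$

The two steps give $\rho_{n_i}(q_i)\ge\dim T\ge d_G+1+q_1+\dots+q_p$ for every $i$. This contradicts (1).

Finally, (2) implies (1) when all $n_i=n$. Given $q_1,\dots,q_p$, let $q$ be the smallest of them. The left side of (1) is an integer, and it is at most $\rho_n(q)-pq<d_G+1$. ∎

## 5. Proof of Theorem C

We may assume $M\ne\emptyset$. Fix a pattern of type $(1,\dots,1)$ and write $a_i=a_{i1}$. Also fix standard basis vectors $\varepsilon_1,\dots,\varepsilon_p$ of $V$, with repetitions allowed. Define a polynomial map
$$
f:X=M\times M\times\varepsilon_1^\perp\times\dots\times\varepsilon_p^\perp\longrightarrow V^p,
\qquad
f_i(z,\mathbf t)=\langle a_i(z),\varepsilon_i\rangle\,t_i-\langle a_i(z),t_i\rangle\,\varepsilon_i .
$$
An algebraically independent set of coordinates on $X$ contains at most $k$ from each copy of $M$, and at most $d-1$ from each $\varepsilon_i^\perp$. So (D) gives
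$$
\dim X\le 2k+p(d-1)<pd .
$$
By (D) again, the $pd$ components of $f$ are algebraically dependent. That is, some nonzero polynomial vanishes on $f(X)$. There are finitely many maps $f$, so a generic $\mathbf w$ lies in none of their images.

Now suppose that $\Phi_{\mathbf w,S}$ fails to separate an inequivalent pair $z\in M^2$. By (i) and (ii), some pattern has $w_i\perp a_i(z)\neq0$ for all $i$. Choose $\varepsilon_i$ with $\langle a_i(z),\varepsilon_i\rangle\ne0$, and set
$$
t_i=\frac{w_i-\langle w_i,\varepsilon_i\rangle\varepsilon_i}{\langle a_i(z),\varepsilon_i\rangle}\in\varepsilon_i^\perp .
$$
Then $\langle a_i(z),t_i\rangle=-\langle w_i,\varepsilon_i\rangle$, so $f_i(z,\mathbf t)=w_i$. Thus $\mathbf w$ lies in one of the images. ∎

The proof does not require $M$ to be invariant or semialgebraic.

## 6. Two by-products

The explicit generic set gives a finite-precision form of Theorem A. Dym and Gortler [4] outline a statement of this kind for certain polynomial invariants.

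**Corollary.** *Let $p\ge 2d-d_G$, and draw the coordinates of $\mathbf w$ independently and uniformly from $[L]$. With probability at least $1-pN^{2p}/L$, the map $\Phi_{\mathbf w,S}$ separates orbits for every $S$ with all $S_i$ nonempty.*

*Proof.* The proof of Theorem A uses maximal rank only for the $N^{2p}$ patterns of type $(1,\dots,1)$. For each of them, this is guaranteed by the nonvanishing of one nonzero minor of degree at most $p$. By the Schwartz–Zippel lemma [11], such a polynomial vanishes at $\mathbf w$ with probability at most $p/L$. Sum over the patterns. ∎

For $N\ge2$ and $p=2d-d_G$, integer coordinates with $O(d\log N)$ bits therefore suffice.

The matrices $A(\mathbf w)$ can also certify failure.

**Proposition.** *Let $G$ be the group of rotations of $\mathbb R^2$ by multiples of $90^\circ$, so that $2d-d_G=4$. For $S=\{(1,1),(1,2),(2,3)\}$, the map $\Phi_{\mathbf w,S}$ fails to separate orbits for all $\mathbf w$ in a nonempty Euclidean open subset of $V^3$.*

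*Proof.* The vectors $x=(3,0)$ and $y=(2,2)$ have different norms, so they are inequivalent. Their sorted coorbits for three windows are as follows, with the selected entries in bold.

| window | $x$ | $y$ |
|---|---|---|
| $w_1=(2,1)$ | $\mathbf 6,3,-3,-6$ | $\mathbf 6,2,-2,-6$ |
| $w_2=(1,2)$ | $\mathbf 6,3,-3,-6$ | $\mathbf 6,2,-2,-6$ |
| $w_3=(5,2)$ | $15,\mathbf 6,-6,-15$ | $14,\mathbf 6,-6,-14$ |

No list has a tie. Hence, near $(\mathbf w,x,y)$, the difference $\Phi_{\mathbf v,S}(x')-\Phi_{\mathbf v,S}(y')$ equals $A(\mathbf v)(x',y')$ for one fixed pattern. For this pattern,
$$
A(\mathbf w)=\begin{pmatrix}2&1&-2&-1\\2&-1&-1&-2\\2&-5&2&-5\end{pmatrix}.
$$
The last three columns have determinant $6$. So for $\mathbf v$ near $\mathbf w$, the system $A(\mathbf v)(x',y')=0$, $x_1'=3$ has a unique solution, which depends continuously on $\mathbf v$. This solution is near $(x,y)$, so it is an inequivalent pair that $\Phi_{\mathbf v,S}$ does not separate. ∎

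Thus the bound in Theorem A cannot be lowered in general, even when $d_G=0$. The example also gives a negative answer to the question left open in [1, Remark 4.5], whether the three-window result for planar rotations extends from maxima to arbitrary entries of the sorted coorbits.
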